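\documentclass[aps,prd,onecolumn,nofootinbib,amssymb,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HE}{H_{\mathrm{E}}}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Ghost-free and geodesically complete bounce cosmology\\
in $F(R)$ gravity and $F(R)$ bigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which spatial curvature $F(R)$ gravity and $F(R)$ bigravity
admit a bounce that is ghost-free at all times and geodesically complete, with
matter obeying the null energy condition. For a flat or open universe, we prove
that the only null complete solution with $F'(R)>0$ is Minkowski space. No
assumption is made on the form of $F(R)$ or on how fast $F'(R)$ tends to zero,
and we bound the remaining affine length with the optimal constant. The
conclusion also holds in $F(R)$ bigravity if the vector modes of the massive
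graviton are not ghosts, and an exact solution shows that this condition cannot
be dropped. For a closed universe, we prove that conserved radiation excludes a
complete past whenever $\Omega_k^2<4\Omega_r(1-\Omega_k-\Omega_r)$, and that this
inequality is sharp. Furthermore, we show that the model
$F(R)=R+R^2/(6M^2)-2\Lambda$ has complete ghost-free closed solutions which
unify a matter-like contraction, a bounce, inflation, a matter-like expansion and
the late-time acceleration. Their null completeness is stable under small
nonlinear perturbations without any symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Observations show that the expansion of the universe is accelerating and that
its spatial curvature is small~\cite{Planck}. $F(R)$ gravity can describe both
this acceleration and inflation~\cite{Star80} (for reviews,
see~\cite{Reviews}). It is therefore natural to ask whether it can also replace
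the initial singularity by a bounce~\cite{Novello}.

Bamba, Makarenko, Myagky, Nojiri and Odintsov~\cite{BMMNO} reconstructed $F(R)$
models for several bouncing scale factors. These include a second order
polynomial model intended to unify the bounce with the late-time acceleration.
They pointed out that their flat polynomial models have $F'(R)<0$ at the bounce,
where the graviton is a ghost, and they left open the construction of viable
models for the whole history. Bounce conditions were derived in
Ref.~\cite{Carloni}. Flat models with $F'(R)>0$ around the bounce have been
studied in Refs.~\cite{Bari,OOP} and recently in Ref.~\cite{Nashed}. Whether
$F'(R)>0$ can hold throughout a complete history is a global question, which an
analysis on a finite interval does not decide.

Several obstructions are known. A flat bounce has no counterpart in the Einstein
frame~\cite{Paul}, but the physical metric is that of the Jordan frame. The no-go
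theorems for Horndeski theories~\cite{NoGo} assume, in the present case, that
$\int aF'(R)\,dt$ diverges in the past and in the future. They leave open the
possibility $F'(R)\to0$, whose analogue does give nonsingular models in other
Horndeski theories~\cite{Loophole}. Burwig and Easson~\cite{BE} showed that in
general relativity a complete non-static flat or open universe violates the
averaged null energy condition. In $F(R)$ gravity their theorem constrains only
the effective energy-momentum tensor, which can violate the null energy condition
without a ghost. Singularity theorems in the Jordan frame have been studied in
Refs.~\cite{Case,Woolgar,Alani}.

On the other hand, positive spatial curvature can support a
bounce~\cite{Star78}. Closed bounces followed by inflation have been investigated
with flat scalar potentials and with an $R^2$ term~\cite{Closed}. Easson~\cite{Easson}
has recently constructed a complete example with a positive vacuum energy. It is
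a numerical solution for a scalar potential glued from several pieces, and its
stability was tested for a finite range of linear modes.

In addition, bounces have been discussed in the Hassan--Rosen bimetric
theory~\cite{HR,Capozziello,Konnig}. In its extension called $F(R)$
bigravity~\cite{NO}, a flat bounce was reported to be free of
ghosts~\cite{BMMNO}.

In this paper, we consider Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW)
universes with matter obeying the null energy condition (NEC). We show that
\begin{quote}
\emph{in both $F(R)$ gravity and $F(R)$ bigravity, a non-static, ghost-free and
null complete solution exists if and only if the universe is closed.}
\end{quote}
For the closed universe, we also derive a sharp obstruction due to radiation. We
then prove the existence and the nonlinear stability of a second order polynomial
model unifying the bounce and the late-time acceleration.

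We clarify which ingredients are taken from earlier work. The inequality on which
Sec.~III rests is a special case of the weighted Raychaudhuri inequality of
Case~\cite{Case}, whose relevance to scalar-tensor gravity was pointed out by
Woolgar and Galloway~\cite{Woolgar}. Section~IV extends an argument given for
general relativity in Ref.~\cite{Ehlers}. The bounce mechanism in Sec.~V is that
of Refs.~\cite{Star78,Closed,Easson}, and the stability proof uses a theorem of
Ringstr\"om~\cite{Ringstrom}. Section~VI uses the anticorrelation of the null
energies in the two bimetric sectors~\cite{Baccetti}. To our knowledge, the
quantitative statements of Result~\ref{r1} and Results~\ref{r2}--\ref{r5} are
new. We set $c_{\mathrm{light}}=\hbar=1$ and $\kappa^2=8\pi G_{\mathrm N}$.

The paper is organized as follows. Section~II contains the field equations and a
basic estimate. We treat flat and open universes in Sec.~III, and closed
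universes with radiation in Sec.~IV. The unified model and its stability are
studied in Sec.~V, and $F(R)$ bigravity in Sec.~VI. We conclude in Sec.~VII.

\section{Formulation of $F(R)$ gravity}

\subsection{Jordan frame}

We consider the action and the metric
\begin{equation}
S=\int d^4x\sqrt{-g}\,\frac{F(R)}{2\kappa^2}+S_{\mathrm M}\,,\qquad
ds^2=-dt^2+a^2(t)\,d\Sigma_k^2\,,
\end{equation}
where $d\Sigma_k^2$ has constant curvature $k=0,\pm1$. We define $P\equiv F'(R)$,
$U\equiv(RP-F)/2$ and $H\equiv\dot a/a$, with a dot denoting $d/dt$. The field
equations read
\begin{align}
3P\left(H^2+\frac{k}{a^2}\right)+3H\dot P&=U+\kappa^2\rho\,,\label{J1}\\
\ddot P-H\dot P+2\left(\dot H-\frac{k}{a^2}\right)P&=-\kappa^2(\rho+p)\,.\label{J2}
\end{align}
Here, $\rho$ and $p$ are the energy density and pressure of matter, and the NEC
means $\rho+p\geq0$. Solutions are taken to be smooth on an interval
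$t_-<t<t_+$, with $a>0$. We call a solution \emph{ghost-free} if $P>0$ on this
interval. No positive lower bound on $P$ is assumed.

The affine parameter of null geodesics is given by $d\lambda=a\,dt$. Thus a
solution is \emph{null complete} if $\int a\,dt$ diverges at both ends. Along a
timelike geodesic with comoving momentum $\pi_0>0$ per unit mass, the proper time
element is $a\,dt/\sqrt{a^2+\pi_0^2}\leq d\lambda/\pi_0$. Hence a null incomplete
solution is also timelike incomplete. If $t$ ranges over $\mathbb R$ and
$\inf a>0$, all causal geodesics are complete.

\subsection{Einstein frame and a basic estimate}

The Einstein frame metric $g^{\mathrm E}_{\mu\nu}=Pg_{\mu\nu}$ has the time
$d\tau=\sqrt P\,dt$, the scale factor $A=\sqrt P\,a$ and the Hubble parameter
\begin{equation}
\HE\equiv\frac{A_\tau}{A}=\frac{1}{\sqrt P}\left(H+\frac{\dot P}{2P}\right),
\label{HE}
\end{equation}
where a subscript $\tau$ denotes $d/d\tau$. With $V\equiv U/P^2$, we define
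\begin{equation}
\varrho\equiv\frac34\left(\frac{P_\tau}{P}\right)^2+V+\frac{\kappa^2\rho}{P^2}\,,
\qquad
n\equiv\frac32\left(\frac{P_\tau}{P}\right)^2+\frac{\kappa^2(\rho+p)}{P^2}\,.
\label{rhon}
\end{equation}
Equations (\ref{J1}) and (\ref{J2}) then give
\begin{equation}
3\left(\HE^2+\frac{k}{A^2}\right)=\varrho\,,\qquad
\partial_\tau\HE=\frac{k}{A^2}-\frac n2\,,\qquad
\varrho_\tau=-3\HE n\,.
\label{E}
\end{equation}

Incompleteness in the Einstein frame does not by itself imply incompleteness of
the physical metric. Indeed, $d\lambda=A\,d\tau/P$, and $P$ may tend to zero.
However, a rapid change of $P$ costs kinetic energy, which accelerates the
collapse. The following estimate expresses this competition. It uses only
Eq.~(\ref{rhon}) and the last equation in (\ref{E}), so that it also applies to
bigravity.

\begin{lemma}\label{lem}
Assume $P>0$ and the NEC. Suppose that, near one end of the time interval,
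$\HE\neq0$ and $A$ decreases towards this end. Suppose also that there
\begin{equation}
E\equiv\varrho+\mathrm{const}>0\,,\qquad 3\HE^2\geq\delta E\,,
\end{equation}
for a constant $\delta>0$. If $\delta>1/3$, or if $A$ does not tend to zero, then
$\int a\,dt$ converges at this end.
\end{lemma}

\noindent\emph{Proof.} Let $N\equiv-\ln A$ and $y\equiv d\ln P/dN$. We have
\[
\frac{dE}{dN}=3n\geq\frac92\HE^2y^2\geq\frac32\,\delta Ey^2\,.
\]
Consequently,
\begin{equation}
\frac{d}{dN}\ln\frac{A}{P\sqrt E}\leq-1-y-\frac{3\delta}{4}y^2
\leq-1+\frac{1}{3\delta}\,.
\end{equation}
It follows that
\[
|d\lambda|=\frac{A\,dN}{P|\HE|}\leq\mathrm{const}\times
\exp\left[\left(\frac{1}{3\delta}-1\right)N\right]dN\,,
\]
which is integrable in either case. \hfill$\square$

\section{$F(R)$ gravity with zero or negative spatial curvature}

In this section, we take $k\leq0$ and $P>0$. We introduce
\begin{equation}
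\theta\equiv\frac{d\ln(a^2P)}{d\lambda}\,,\qquad
q\equiv2\left(\frac{a_\lambda}{a}\right)^2+\left(\frac{P_\lambda}{P}\right)^2
-\frac{2k}{a^4}\,.
\end{equation}
Since $\ddot P-H\dot P=a^2P_{\lambda\lambda}$ and $\dot H=aa_{\lambda\lambda}$,
Eq.~(\ref{J2}) becomes
\begin{equation}
\theta_\lambda=-q-\frac{\kappa^2(\rho+p)}{a^2P}\,,\qquad
q=\frac{\theta^2}{3}
+\frac23\left(\frac{a_\lambda}{a}-\frac{P_\lambda}{P}\right)^2-\frac{2k}{a^4}
\geq\frac{\theta^2}{3}\,.
\label{Ric}
\end{equation}

\subsection{Length of the ghost-free interval}

Suppose that the NEC holds. The positive function $Y\equiv(a^2P)^{1/3}$ satisfies
\[
\frac{3Y_{\lambda\lambda}}{Y}=\theta_\lambda+\frac{\theta^2}{3}\leq0\,.
\]
It is therefore concave and lies below each of its tangents. In terms of the
affine lengths $L_-(t)\equiv\int_{t_-}^ta\,dt$ and
$L_+(t)\equiv\int_t^{t_+}a\,dt$, the positivity of $Y$ gives
\begin{equation}
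-\frac{3}{L_+(t)}\leq\theta=\frac1a\left(2H+\frac{\dot P}{P}\right)
\leq\frac{3}{L_-(t)}\,.
\label{bound1}
\end{equation}
Integrating Eq.~(\ref{Ric}) with $q\geq2H^2/a^2$, we obtain for any $t_1<t_2$
\begin{equation}
\frac23\int_{t_1}^{t_2}\frac{H^2}{a}\,dt\leq
\frac{1}{L_-(t_1)}+\frac{1}{L_+(t_2)}\,.
\label{bound2}
\end{equation}
This bound involves only the scale factor. If $L_+=L_-=\infty$,
Eq.~(\ref{bound1}) gives $\theta\equiv0$. Then $q\equiv0$, so that $k=0$ and both
$a$ and $P$ are constant.

The constant $3$ in Eq.~(\ref{bound1}) cannot be lowered. For $F=R^s$ with
$s>2$, Eqs.~(\ref{J1}) and (\ref{J2}) have the flat vacuum
solution~\cite{MSS}
\[
a=t^{-\gamma}\,,\qquad P\propto t^{-2(s-1)}\,,\qquad
\gamma=\frac{(s-1)(2s-1)}{s-2}\,,\qquad t>0\,.
\]
For this solution $|\theta|L_+=2(\gamma+s-1)/(\gamma-1)$, which tends to $3$ as
$s\to\infty$.

\subsection{Amount of NEC violation required for completeness}

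Next, we drop the energy condition and assume null completeness. Let $I(\lambda)$
and $Q(\lambda)$ be the integrals from $0$ to $\lambda$ of
$\kappa^2(\rho+p)/(a^2P)$ and of $q$, respectively. Equation~(\ref{Ric}) gives
$I=\theta(0)-\theta(\lambda)-Q$. We claim that
\[
\liminf_{\lambda\to\infty}I\leq\theta(0)-Q(\infty)\,.
\]
If $Q(\infty)$ is finite, $\theta$ is square integrable. It then tends to zero
along a sequence, and the claim follows. If $Q(\infty)=\infty$, suppose that $I$
is bounded below. For large $\lambda$ we then have $\theta\leq-Q/2$, and hence
$Q_\lambda\geq Q^2/12$. This makes $Q$ diverge at a finite $\lambda$, which is
impossible. Thus $\liminf I=-\infty$, as claimed.

When we add the time-reversed inequality, $\theta(0)$ cancels and we find
\begin{equation}
\liminf_{t_1\to t_-,\;t_2\to t_+}\int_{t_1}^{t_2}\frac{\kappa^2(\rho+p)}{aP}\,dt
\leq-\int_{t_-}^{t_+}\left(2H^2+\frac{\dot P^2}{P^2}-\frac{2k}{a^2}\right)
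\frac{dt}{a}\,.
\label{sum}
\end{equation}
We summarize these findings.

\begin{result}\label{r1}
Let $F(R)$ be arbitrary, $k\leq0$ and $F'(R)>0$. Under the NEC, the bounds
(\ref{bound1}) and (\ref{bound2}) hold, the constant in (\ref{bound1}) is
optimal, and the only null complete solution is Minkowski space. Without any
energy condition, every null complete solution satisfies (\ref{sum}).
\end{result}

For $P=1$, Eq.~(\ref{sum}) contains the theorem of Ref.~\cite{BE}. For a given
$a(t)$, a varying $P$ makes the right-hand side more negative. In this weighted
sense, $F(R)$ gravity needs at least as much NEC violation as general relativity.

\subsection{Application to the reconstructed models}

The flat bouncing histories of Ref.~\cite{BMMNO} are of exponential, power-law,
sum of exponentials and hyperbolic cosine type. Each is defined for all $t$ and
has $\inf a>0$, and is therefore complete. By Result~\ref{r1}, any $F(R)$
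reproducing one of them with matter obeying the NEC has $F'(R)\leq0$ at some
finite time. The ghost cannot be removed by choosing other integration constants
or by adding ordinary matter.

Similarly, none of the locally ghost-free flat bounces of
Refs.~\cite{Bari,OOP,Nashed} can be part of a complete ghost-free FLRW history
with such matter. According to Eq.~(\ref{bound2}), the ghost-free interval ends,
on at least one side of $[t_1,t_2]$, within the affine length
$3\big/\!\int_{t_1}^{t_2}H^2a^{-1}dt$.

\section{Positive spatial curvature with conserved radiation}

We now take $k=+1$ and $P>0$, and assume that $\HE=H_0>0$ at the present time
$t_0$, where $A=A_0$. We suppose that for $t\leq t_0$
\begin{equation}
\kappa^2(\rho+p)\geq\frac{4C_r}{3a^4}\,,
\label{rad}
\end{equation}
with a constant $C_r>0$. This holds if matter consists of conserved radiation
with $\kappa^2\rho_r=C_r/a^4$ and of other components obeying the NEC. We define
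\begin{equation}
\Omega_r\equiv\frac{C_r}{3A_0^4H_0^2}\,,\qquad
\Omega_k\equiv-\frac{1}{A_0^2H_0^2}\,,\qquad
\Omega_x\equiv1-\Omega_k-\Omega_r\,.
\end{equation}
By Eq.~(\ref{HE}), $\Omega_r$ and $\Omega_k$ are the usual density parameters
when $|\dot P/P|\ll H$ today. Let us assume that
\begin{equation}
\Omega_k^2<4\Omega_r\Omega_x\,.
\label{crit}
\end{equation}

We put $E=\varrho$ and $x=A/A_0$, and follow the solution into the past as long
as $\HE>0$. Equation~(\ref{rad}) gives $n\geq4C_r/(3A^4)$, so that $E-C_r/A^4$
does not decrease as $A$ decreases. Hence
$E\geq3H_0^2(\Omega_x+\Omega_rx^{-4})$, and
\begin{equation}
\frac{A^2E}{3}\geq\frac{\Omega_xx^2+\Omega_rx^{-2}}{|\Omega_k|}
\geq\sigma\equiv\frac{2\sqrt{\Omega_r\Omega_x}}{|\Omega_k|}>1\,.
\label{sigma}
\end{equation}
The Friedmann equation then yields
\begin{equation}
3\HE^2\geq\left(1-\frac{3}{A^2E}\right)E\geq\left(1-\frac1\sigma\right)E\,.
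\label{sigma2}
\end{equation}
Since $E\geq E(t_0)>0$, $\HE$ never vanishes, and these inequalities hold in the
whole past. If $A$ does not tend to zero, Lemma~\ref{lem} applies with
$\delta=1-1/\sigma$. If $A\to0$, Eq.~(\ref{sigma}) gives $A^2E\to\infty$, and
Lemma~\ref{lem} applies with $\delta=1/2$. In both cases the past is null
incomplete.

Conversely, consider $F=R-2\Lambda$ with radiation only. In this case
$\dot a^2\propto\Omega_xx^2+\Omega_rx^{-2}-|\Omega_k|$. If (\ref{crit}) fails and
$\Omega_x>\Omega_r$, this function has a zero in $0<x<1$. The scale factor stays
above that zero, and the solution is complete. We thus obtain the following.

\begin{result}\label{r2}
For any $F(R)$, a closed ghost-free solution satisfying (\ref{rad}) and
(\ref{crit}) is null incomplete in the past. The condition (\ref{crit}) is sharp.
\end{result}

For an adiabatic plasma, $a^4(\rho+p)$ is proportional to $g_s^{-1/3}$, where
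$g_s$ counts the entropy degrees of freedom. With the particle content of the
Standard Model, Eq.~(\ref{rad}) holds with $\Omega_r\approx3\times10^{-5}$.
The condition (\ref{crit}) then reads $|\Omega_k|\lesssim0.01$, to be compared
with the measured value $\Omega_k=0.001\pm0.002$~\cite{Planck}. A ghost-free
bounce in our past therefore requires that the radiation was generated later, as
happens in reheating.

\section{Unified ghost-free model of the bounce and the late-time acceleration}

\subsection{Second order polynomial model}

In view of Results~\ref{r1} and~\ref{r2}, we study the closed universe in vacuum.
We take
\begin{equation}
F(R)=R+\frac{R^2}{6M^2}-2\Lambda\,,\qquad 0<\Lambda\leq\frac{M^2}{4}\,,
\label{model}
\end{equation}
for which $F''(R)>0$ and $R=3M^2(P-1)$. With
$P_*\equiv1+4\Lambda/(3M^2)\leq4/3$ and $V_*\equiv\Lambda/P_*$, we have
\begin{equation}
U=\frac{3M^2}{4}(P-1)^2+\Lambda\,,\qquad
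V=V_*+\frac{3M^2}{4P_*}\left(1-\frac{P_*}{P}\right)^2 .
\label{V}
\end{equation}
In particular, $V<3M^2/4$ for $P>P_*/2$. The trace equation and the definition of
$R$ give
\begin{equation}
\ddot P+3H\dot P+M^2(P-P_*)=0\,,\qquad
\dot H=\frac{M^2}{2}(P-1)-2H^2-\frac{1}{a^2}\,.
\label{sys}
\end{equation}
The difference $\mathcal C$ of the two sides of Eq.~(\ref{J1}) obeys
$\dot{\mathcal C}=-4H\mathcal C$ under this system. It thus suffices to impose
Eq.~(\ref{J1}) initially. At $t=0$ we choose
\begin{equation}
P=P_b\,,\qquad \dot P=H=0\,,\qquad
a^2=a_b^2\equiv\frac{3}{P_bV(P_b)}>\frac{4}{M^2P_b}\,,
\label{data}
\end{equation}
where
\begin{equation}
P_b>2\,,\qquad \frac{\e^{P_b/2}}{P_b}\geq\frac{3M^2}{\Lambda}\,.
\label{thr}
\end{equation}
The functions $a$ and $P$ are even in $t$, and we follow them for $t>0$ in two
stages.

\emph{First stage.} As long as $P\geq2$, the first equation in (\ref{sys}) gives
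$d(a^3\dot P)/dt<0$, and hence $\dot P<0$. Eliminating $1/a^2$ by means of
Eq.~(\ref{J1}), we find
\[
\dot H=\frac{M^2(P^2-P_*)}{4P}-H^2+\frac{H\dot P}{P}\,.
\]
Therefore the combination $G\equiv4H+\dot P$ satisfies the exact equation
\begin{equation}
\dot G+\left(3-\frac4P\right)HG
=M^2P_*\left(1-\frac1P\right)+8\left(1-\frac2P\right)H^2 .
\label{G}
\end{equation}
The right-hand side is positive and $G(0)=0$. Consequently $G>0$, that is,
\begin{equation}
0<-\dot P<4H\,.
\label{trap}
\end{equation}
By Eq.~(\ref{HE}), $\HE>0$ as well.

The second equation in (\ref{sys}) bounds $H$ by
$H_{\mathrm m}\equiv M\sqrt{P_b-1}/2$, so that the solution persists throughout
this stage. Moreover, $-\ddot P\geq M^2(2-P_*)+3H_{\mathrm m}\dot P$. Hence
$-\dot P$ cannot decay to zero, and $P$ reaches $2$ at a finite time $t_e$.
Integrating (\ref{trap}), we obtain
\begin{equation}
\ln\frac{a(t_e)}{a_b}>\frac{P_b-2}{4}\,.
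\label{efold}
\end{equation}
For large $P_b$, this stage is the Starobinsky inflation. With
$V_*\geq3\Lambda/4$ and Eqs.~(\ref{data}) and (\ref{thr}), the scale factor
$A_e=\sqrt2\,a(t_e)$ satisfies
\begin{equation}
A_e^2V_*>\frac{6\Lambda}{M^2}\,\frac{\e^{(P_b-2)/2}}{P_b}\geq\frac{18}{\e}>6\,.
\label{Ae}
\end{equation}

\emph{Second stage.} As long as $A\geq A_e$, Eqs.~(\ref{E}) and (\ref{Ae}) give
\begin{equation}
\frac{1}{A^2}\leq\frac{V_*}{6}\leq\frac{\varrho}{6}\leq\HE^2\leq\frac{\varrho}{3}\,.
\label{sand}
\end{equation}
Thus $\HE$ cannot vanish, $A$ keeps increasing, and (\ref{sand}) holds for all
$t\geq t_e$. In addition,
\[
\HE^2-\left(\frac{P_\tau}{2P}\right)^2=\frac V3-\frac{1}{A^2}>0\,,
\]
so that $H=\sqrt P\,[\HE-P_\tau/(2P)]$ is also positive.

Since $\HE>0$ in both stages, $\varrho$ does not increase, and
$V(P)\leq\varrho\leq V(P_b)$. By Eq.~(\ref{V}), this means
$|1-P_*/P|\leq1-P_*/P_b$. Hence
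\begin{equation}
\frac12<P\leq P_b\,.
\label{Prange}
\end{equation}
The quantities $P$, $\dot P$, $H$ and $1/a$ are bounded. The solution therefore
exists for all $t$ and has bounded curvature. Since $a\geq a_b$, it is causally
geodesically complete.

To find the late-time behavior, we use $\phi\equiv\sqrt{3/2}\,\ln(P/P_*)$, which
obeys $\phi_{\tau\tau}+3\HE\phi_\tau+V_\phi=0$. From
$\varrho_\tau=-3\HE\phi_\tau^2$ and (\ref{sand}), $\phi_\tau$ is square
integrable. Its first two derivatives are bounded, so that $\phi_\tau\to0$ and
$\phi_{\tau\tau}\to0$. Thus $V_\phi\to0$, and hence $\phi\to0$. It follows that
$R\to4\Lambda$ and $H\to\sqrt{\Lambda/3}$.

\subsection{Matter-like stages}

We show that the scalaron acts as dust between inflation and the late-time
acceleration. Let $v\equiv V-V_*$ and $\varrho_s\equiv\phi_\tau^2/2+v$. Suppose
that $\Lambda\leq\epsilon^2M^2$, where $\epsilon$ is smaller than a suitable
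absolute constant. Below, $C$ and the constants implicit in $O(\epsilon)$ are
absolute.

At $t_e$ we have $\varrho_s\geq M^2/16$, and afterwards $\varrho_s$ decreases to
zero. It thus equals $\epsilon^2M^2$ at some later time, when $A=A_1$. From then
on, Eqs.~(\ref{V}) and (\ref{sand}) give
\[
|\phi|\leq\frac{C\sqrt{\varrho_s}}{M}\,,\qquad
|\phi\phi_\tau|\leq\frac{C\varrho_s}{M}\,,\qquad
|2v-\phi v_\phi|\leq C|\phi|\varrho_s\,,\qquad
\frac1A\leq\HE\leq\epsilon M\,,
\]
and
\[
|\partial_\tau\HE|\leq\varrho_s+\frac{1}{A^2}
\leq\HE\left(\sqrt{6\varrho_s}+\frac1A\right).
\]
The quantity $\mathcal L\equiv\varrho_s+\frac32\HE\phi\phi_\tau$ therefore equals
$\varrho_s[1+O(\epsilon)]$. It obeys
\begin{equation}
\mathcal L_\tau+3\HE\mathcal L
=\frac32\HE\,(2v-\phi v_\phi)+\frac32(\partial_\tau\HE)\,\phi\phi_\tau\,.
\end{equation}
Accordingly,
\begin{equation}
\left|\frac{d\ln(A^3\mathcal L)}{d\ln A}\right|
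\leq\frac CM\left(\sqrt{\varrho_s}+\frac1A\right).
\label{adi}
\end{equation}
The right-hand side is $O(\epsilon)$, and in particular less than $1$. Hence
$\mathcal L$ decays at least as $A^{-2}$. This in turn bounds the right-hand side
by $C\epsilon A_1/A$, which is integrable in $\ln A$. As a result, uniformly for
all $A\geq A_1$,
\begin{equation}
3\left(\HE^2+\frac{1}{A^2}\right)
=V_*+\epsilon^2M^2\left(\frac{A_1}{A}\right)^3[1+O(\epsilon)]\,,\qquad
P=P_*[1+O(\epsilon)]\,.
\label{LCDM}
\end{equation}
This is the Friedmann equation for dust and a cosmological constant, and the two
frames agree up to a relative error $O(\epsilon)$ in lengths and times. The dust
term dominates for about $\frac13\ln(\epsilon^2M^2/\Lambda)$ $e$-folds. Its mirror
image at $t<0$ is a matter-like contraction.

\begin{result}\label{r3}
For the model (\ref{model}) and every $P_b$ satisfying (\ref{thr}), the data
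(\ref{data}) generate a causally geodesically complete closed universe with
bounded curvature and exactly one bounce. At all times $F'(R)>1/2$ and
$F''(R)>0$. The expansion contains the stage (\ref{efold}) and, for
$\Lambda\ll M^2$, the matter-like stage (\ref{LCDM}). Moreover,
$H\to\pm\sqrt{\Lambda/3}$ as $t\to\pm\infty$.
\end{result}

For example, $\kappa M\sim10^{-5}$ and $M^2/\Lambda\sim10^{110}$ correspond to
the observed scales of inflation and dark energy. The condition (\ref{thr}) is
then met by $P_b=530$, for which $\kappa^2R\sim10^{-7}$ at the bounce. We have
not optimized the constants in (\ref{thr}).

\subsection{Stability of the solutions}

We now allow arbitrary inhomogeneous and anisotropic perturbations. For $P>0$,
the vacuum equations of the model (\ref{model}) are equivalent to the Einstein
equations for $g^{\mathrm E}_{\mu\nu}$ and the canonical field $\phi$. The
potential is smooth, with $V=V_*>0$, $V_\phi=0$ and $V_{\phi\phi}>0$ at $\phi=0$.
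Initial data consist of a spatial metric $h_{ij}$, a second fundamental form
$K_{ij}$, the field $\phi$ and its normal derivative $\phi_1$, subject to the
constraints. Let $H_\infty\equiv\sqrt{V_*/3}$. We use two published theorems.

\begin{itemize}
\item \emph{Local future stability} (Theorem~2 of Ref.~\cite{Ringstrom}). For
such a potential there is an $\epsilon_1>0$ with the following property. Suppose
that, on a coordinate ball of radius $1$, smooth initial data are within
$\epsilon_1$ of
\[
h_{ij}=(4/H_\infty)^2\delta_{ij}\,,\qquad K_{ij}=H_\infty h_{ij}\,,\qquad
\phi=\phi_1=0\,,
\]
in the Sobolev norm $H^4$ for $(h_{ij},\phi)$ and $H^3$ for $(K_{ij},\phi_1)$.
Then all causal geodesics starting in the concentric ball of radius $1/4$ are
future complete in the maximal globally hyperbolic development, and $\phi\to0$
along them.

\item \emph{Cauchy stability}~\cite{Book}. For a solution with compact Cauchy
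surfaces, sufficiently close initial data yield developments which exist, and
stay close to the solution, on any prescribed compact time interval.
\end{itemize}

For the solution of Result~\ref{r3}, the slice at time $\tau$ is a round sphere
with $K_{ij}=\HE h_{ij}$. As $\tau\to\infty$, its radius diverges,
$\HE\to H_\infty$ and $\phi,\phi_\tau\to0$. Around any point, we rescale normal
coordinates so that the unit ball has the physical radius $4/H_\infty$. On this
ball the data converge, with all derivatives, to those in the first theorem.

We fix a time $T$ at which they are within $\epsilon_1/2$, and cover the slice by
finitely many of the corresponding balls of radius $1/4$. By Cauchy stability,
all data close enough to (\ref{data}) develop a Cauchy surface on which the
hypothesis of the first theorem holds for each of these balls. Every inextendible
causal geodesic of $g^{\mathrm E}_{\mu\nu}$ meets this surface. It is therefore
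future complete, and $P\to P_*$ along it.

The two frames have the same null geodesics, with affine parameters related by
$d\lambda=d\lambda_{\mathrm E}/P$. Hence these geodesics are future complete in
the physical metric too. The same argument at $\tau=-T$ gives past completeness.
Finally, the physical mean curvature is negative at $\tau=-T$ and positive at
$\tau=T$, and these signs persist under small perturbations.

\begin{result}\label{r4}
Each solution of Result~\ref{r3} has a neighborhood, in the $C^\infty$ topology
on vacuum initial data, with the following property. All data in it generate null
complete spacetimes with $F'(R)>0$ and $F''(R)>0$ everywhere. These spacetimes
pass from contraction to expansion, and $R\to4\Lambda$ at both ends of every null
geodesic.
\end{result}

The neighborhood may be very small when it is described in terms of data in the
early contracting phase. Result~\ref{r4} does not assert that a generic
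contracting universe bounces.

\section{$F(R)$ bigravity}

\subsection{Field equations}

We write the Einstein frame action of $F(R)$ bigravity~\cite{NO,BMMNO} as
\begin{align}
S={}&\frac{1}{2\kappa^2}\int d^4x\sqrt{-g^{\mathrm E}}
\left[R^{\mathrm E}-\frac32(\partial\ln P)^2-2V(P)
-2\mu^2\sum_{j=0}^4\beta_j\,e_j\Big(\sqrt{(g^{\mathrm E})^{-1}f}\Big)\right]
\nonumber\\
&+\frac{\alpha^2}{2\kappa^2}\int d^4x\sqrt{-f}
\left[R^{(f)}-\frac32(\partial\xi)^2-2W(\xi)\right]
+S_{\mathrm M}\left[g^{\mathrm E}/P\right].
\label{biS}
\end{align}
Here, the $e_j$ are the elementary symmetric polynomials, $V$ and $W$ are
arbitrary potentials, and $\alpha$, $\mu$ and $\beta_j$ are constants with
$\alpha,\mu>0$. The physical metric is $g^{\mathrm E}/P$, and $P>0$ corresponds
to $\e^{-\varphi}$ in Ref.~\cite{BMMNO}. We consider
\begin{equation}
ds_{\mathrm E}^2=-d\tau^2+A^2d\Sigma_k^2\,,\qquad
ds_f^2=-c^2d\tau^2+B^2d\Sigma_k^2\,,\qquad A,B,c>0\,.
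\end{equation}
With $r\equiv B/A$ and $H_f\equiv B_\tau/(cB)$, we define
\begin{gather}
u_g\equiv\beta_0+3\beta_1r+3\beta_2r^2+\beta_3r^3\,,\qquad
u_f\equiv\beta_4+\frac{3\beta_3}{r}+\frac{3\beta_2}{r^2}+\frac{\beta_1}{r^3}\,,
\nonumber\\
J\equiv\frac13\frac{du_g}{dr}=\beta_1+2\beta_2r+\beta_3r^2\,.
\end{gather}
The quantities $\varrho$ and $n$ are given by Eq.~(\ref{rhon}), and still obey
$\varrho_\tau=-3\HE n$. For the second scalar we put
$n_f\equiv\frac32(\xi_\tau/c)^2$ and $\varrho_f\equiv n_f/2+W$. The field
equations are (see also Eqs.~(13)--(16) and (24) of Ref.~\cite{DeFelice})
\begin{align}
3\left(\HE^2+\frac{k}{A^2}\right)&=\varrho+\mu^2u_g\,,&
3\alpha^2\left(H_f^2+\frac{k}{B^2}\right)&=\alpha^2\varrho_f+\mu^2u_f\,,
\label{B1}\\
-2\left(\partial_\tau\HE-\frac{k}{A^2}\right)&=n+\mu^2J(r-c)\,,&
-2\alpha^2\left(\frac{\partial_\tau H_f}{c}-\frac{k}{B^2}\right)
&=\alpha^2n_f-\frac{\mu^2J(r-c)}{cr^3}\,,
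\label{B2}
\end{align}
together with the constraint $J(B_\tau-cA_\tau)=0$.

At short wavelengths, the kinetic term of the vector modes of the massive
graviton has the sign of $J$. It vanishes for $J=0$, where these modes drop out
of the linear theory~\cite{DeFelice}. We therefore include $J>0$ at all times in
the meaning of ``ghost-free.'' The constraint then gives
$X\equiv A_\tau=B_\tau/c$.

\subsection{Zero or negative spatial curvature}

The interaction can violate the NEC in either sector, so that the argument of
Sec.~III does not apply. However, it cancels when we multiply the two equations
in (\ref{B2}) by $A^3$ and $cB^3$, respectively, and add them. Using $\HE=X/A$
and $H_f=X/B$, we obtain
\[
D^2X_\tau-(X^2+k)(A+\alpha^2cB)=-\frac12\left(A^3n+\alpha^2cB^3n_f\right),
\qquad D^2\equiv A^2+\alpha^2B^2\,.
\]
Since $DD_\tau=X(A+\alpha^2cB)$, this is equivalent to
\begin{equation}
D^3\frac{d}{d\tau}\left(\frac XD\right)
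=k\,(A+\alpha^2cB)-\frac12\left(A^3n+\alpha^2cB^3n_f\right).
\label{mono}
\end{equation}
For $k\leq0$ and under the NEC, $X/D$ is thus non-increasing.

If $X\equiv0$, Eq.~(\ref{mono}) gives $k=0$ and $n=n_f=0$. Then $P$ is constant
and the physical metric is Minkowski space. Otherwise, reversing time if
necessary, we have $X/D=-z<0$ at some instant. At all later times, $A$ decreases
and $|\HE|\geq|X|/D\geq z$.

Because $J>0$ along the solution, $r$ stays in one interval
$(r_-,r_+)\subset(0,\infty)$ on which the polynomial $u_g$ is increasing. Hence
$u_g\geq u_{\min}\equiv u_g(r_-)$, which is finite, and Eq.~(\ref{B1}) yields
\begin{equation}
3\HE^2\geq\varrho+\mu^2u_{\min}-\frac{3k}{A^2}\,.
\label{low}
\end{equation}
The function $\varrho$ is non-decreasing, and there are two cases.
\begin{itemize}
\item If $\varrho\to\infty$, then $E=\varrho+\mu^2u_{\min}$ is eventually
positive. By (\ref{low}), Lemma~\ref{lem} applies with $\delta=1$.
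\item If $\varrho$ has a finite limit $\varrho_\infty$, then
$E=\varrho-\varrho_\infty+3z^2$ is eventually positive and satisfies
$E\leq3z^2\leq3\HE^2$. Again, Lemma~\ref{lem} applies with $\delta=1$.
\end{itemize}
In both cases the physical metric is null incomplete.

\begin{result}\label{r5}
Consider $F(R)$ bigravity with arbitrary potentials and couplings, and with
matter obeying the NEC. For $k\leq0$, a solution with $J>0$ has a null complete
physical metric only if that metric is Minkowski space.
\end{result}

The bigravity bounce of Ref.~\cite{BMMNO} has $k=0$, $A=B=1$ and a varying $P$.
For this ansatz, Eq.~(\ref{mono}) holds for any sign of $J$ and reads
$n+\alpha^2cn_f=0$. Since $n>0$, it requires $n_f<0$, so that the second scalar
must be a ghost. The opposite conclusion in Ref.~\cite{BMMNO} can be traced to
the interaction terms in the FLRW equations for $f_{\mu\nu}$ given there. Their
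sign is opposite to that in Eqs.~(\ref{B1}) and (\ref{B2}).

\subsection{An exact flat bounce with $J<0$}

The condition $J>0$ cannot be omitted from Result~\ref{r5}. We take $k=0$,
$\alpha=1$, no matter, $\mu^2\beta_2=-23H_1^2$ with a constant $H_1>0$, and all
other $\beta_j=0$. We let $\xi$ sit at a minimum of $W$ with $W=3H_1^2$, and
choose
\begin{equation}
V(P)=H_1^2\left[60\cosh^2\left(\tfrac18\ln P\right)+1599\right].
\end{equation}
In terms of a parameter $w\in(0,\infty)$ with $d\tau=2\,dw/(H_1\sinh w)$, consider
\begin{equation}
A=\frac{1}{\sinh^2w}\,,\qquad P=\e^{-8w}\,,\qquad r^2=\cosh^2w+23\,,\qquad
c=r-\frac{\sinh^2w}{2r}>0\,.
\end{equation}
These functions satisfy $B_\tau=cA_\tau$ and give
\begin{gather*}
\HE=rH_f=-H_1\cosh w\,,\qquad n=24H_1^2\sinh^2w\,,\\
\varrho=H_1^2(72\cosh^2w+1587)\,,\qquad
\mu^2J(r-c)=-23H_1^2\sinh^2w\,.
\end{gather*}
Equations (\ref{B1}) and (\ref{B2}) follow by substitution. So does
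$\varrho_\tau=-3\HE n$, which is the field equation for $P$. The physical metric
has
\begin{equation}
a=\frac{\e^{4w}}{\sinh^2w}\,,\qquad dt=\frac{2\e^{4w}\,dw}{H_1\sinh w}\,,\qquad
H=H_1\e^{-4w}(2\sinh w-\cosh w)\,.
\end{equation}
The time $t$ covers the whole real line. The universe starts in a de~Sitter
contraction, bounces at $\tanh w=1/2$, and expands as $t^{2/3}$ at late times. It
is complete, and both scalars have positive kinetic terms. Such a history is
impossible in $F(R)$ gravity by Result~\ref{r1}. Here it is obtained at the cost
of $J<0$, that is, of a ghost in the massive graviton.

\subsection{Positive spatial curvature}

The proof of incompleteness in Sec.~IV uses the Friedmann equation only through
the value of $E$ at $t_0$ and the first inequality in (\ref{sigma2}). By
Eq.~(\ref{low}), it carries over to bigravity with $J>0$ and
$E=\varrho+\mu^2u_{\min}$. The only change is that $\Omega_x$ in (\ref{crit})
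becomes
\[
\Omega_x=1-\Omega_k-\Omega_r-\frac{\mu^2[u_g(r(t_0))-u_{\min}]}{3H_0^2}\,.
\]

Finally, we take $\beta_0=-3$, $\beta_1=1$, $\beta_4=-1$ and $\beta_2=\beta_3=0$,
with $V$ given by Eq.~(\ref{V}) and $W(\xi)=V(\e^\xi)$. For $f=g^{\mathrm E}$ and
$\xi=\ln P$, we have $r=c=1$, $u_g=u_f=0$ and $J=1$. Both sets of equations then
reduce to Eq.~(\ref{E}). Hence every solution of Result~\ref{r3} is also a
complete bouncing solution of $F(R)$ bigravity with $J>0$.

On this background, the generalized Higuchi condition of Ref.~\cite{DeFelice}
reads $\mu^2(1+\alpha^{-2})>2(\HE^2+A^{-2})=2\varrho/3$. Since
$\varrho<3M^2/4$, it holds at all times if $\mu^2(1+\alpha^{-2})\geq M^2/2$.

\section{Conclusions}

We have studied whether the bounces of $F(R)$ gravity and $F(R)$ bigravity can be
made ghost-free and geodesically complete with matter obeying the NEC. For flat
and open universes, we have proved that this is impossible in both theories, even
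if the effective Planck mass tends to zero. The ghost found in the flat models of
Ref.~\cite{BMMNO} is thus not an artifact of the reconstruction. In bigravity the
proof rests on the monotonic quantity in Eq.~(\ref{mono}), and an exact solution
has shown that the no-ghost condition for the massive graviton is essential.

For the closed universe, we have found that conserved radiation excludes a
complete past under the sharp condition (\ref{crit}), which the measured
curvature satisfies. On the other hand, we have proved that a second order
polynomial $F(R)$ unifies a bounce, inflation, matter-like stages and the
late-time acceleration, with $F'(R)>1/2$ and $F''(R)>0$ throughout. The null
completeness of these solutions survives all sufficiently small vacuum
perturbations, and the solutions extend to $F(R)$ bigravity.

Three limitations should be noted. The no-go results concern FLRW backgrounds,
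with both metrics diagonal in the same coordinates in the case of bigravity. The
unified model contains no ordinary matter, and we have not treated the reheating
which Result~\ref{r2} shows to be necessary. Finally, nonlinear stability has
been established for $F(R)$ gravity only, and remains open for $F(R)$ bigravity.

\begin{thebibliography}{99}

\bibitem{Planck}
N.~Aghanim {\it et al.} (Planck Collaboration), Astron.\ Astrophys.\ {\bf 641},
A6 (2020), arXiv:1807.06209.

\bibitem{Star80}
A.~A.~Starobinsky, Phys.\ Lett.\ B {\bf 91}, 99 (1980).

\bibitem{Reviews}
A.~De Felice and S.~Tsujikawa, Living Rev.\ Rel.\ {\bf 13}, 3 (2010);
S.~Nojiri and S.~D.~Odintsov, Phys.\ Rept.\ {\bf 505}, 59 (2011).

\bibitem{Novello}
M.~Novello and S.~E.~Perez Bergliaffa, Phys.\ Rept.\ {\bf 463}, 127 (2008),
arXiv:0802.1634.

\bibitem{BMMNO}
K.~Bamba, A.~N.~Makarenko, A.~N.~Myagky, S.~Nojiri and S.~D.~Odintsov,
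JCAP {\bf 01}, 008 (2014), arXiv:1309.3748.

\bibitem{Carloni}
S.~Carloni, P.~K.~S.~Dunsby and D.~Solomons, arXiv:gr-qc/0510130.

\bibitem{Bari}
P.~Bari, K.~Bhattacharya and S.~Chakraborty, arXiv:1805.06673.

\bibitem{OOP}
S.~D.~Odintsov, V.~K.~Oikonomou and T.~Paul, arXiv:2009.09947.

\bibitem{Nashed}
G.~G.~L.~Nashed and A.~Eid, arXiv:2603.27629.

\bibitem{Paul}
N.~Paul, S.~N.~Chakrabarty and K.~Bhattacharya, arXiv:1405.0139.

\bibitem{NoGo}
M.~Libanov, S.~Mironov and V.~Rubakov, arXiv:1605.05992;
T.~Kobayashi, arXiv:1606.05831;
P.~Creminelli, D.~Pirtskhalava, L.~Santoni and E.~Trincherini, arXiv:1610.04207.

\bibitem{Loophole}
A.~Ijjas and P.~J.~Steinhardt, arXiv:1609.01253;
Y.~Ageeva, P.~Petrov and V.~Rubakov, arXiv:2104.13412.

\bibitem{BE}
N.~L.~Burwig and D.~A.~Easson, arXiv:2510.13971; arXiv:2605.18965.

\bibitem{Case}
J.~S.~Case, J.\ Geom.\ Phys.\ {\bf 60}, 477 (2010).

\bibitem{Woolgar}
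E.~Woolgar, arXiv:1302.1893;
G.~J.~Galloway and E.~Woolgar, arXiv:1312.3410.

\bibitem{Alani}
I.~Alani and O.~Santill\'an, arXiv:1602.04397.

\bibitem{Star78}
A.~A.~Starobinsky, Sov.\ Astron.\ Lett.\ {\bf 4}, 82 (1978).

\bibitem{Closed}
H.~Matsui, F.~Takahashi and T.~Terada, arXiv:1904.12312;
\"O.~G\"ung\"or and G.~D.~Starkman, arXiv:2011.05133;
R.~Daniel, M.~Campbell, C.~van de Bruck and P.~Dunsby, arXiv:2212.01093.

\bibitem{Easson}
D.~A.~Easson, arXiv:2604.27103.

\bibitem{HR}
S.~F.~Hassan and R.~A.~Rosen, JHEP {\bf 02}, 126 (2012), arXiv:1109.3515.

\bibitem{Capozziello}
S.~Capozziello and P.~Mart\'{\i}n-Moruno, arXiv:1211.0214.

\bibitem{Konnig}
F.~K\"onnig, arXiv:1503.07436.

\bibitem{NO}
S.~Nojiri and S.~D.~Odintsov, Phys.\ Lett.\ B {\bf 716}, 377 (2012),
arXiv:1207.5106.

\bibitem{Ehlers}
G.~B\"orner and J.~Ehlers, Astron.\ Astrophys.\ {\bf 204}, 1 (1988);
J.~Ehlers and W.~Rindler, Mon.\ Not.\ Roy.\ Astron.\ Soc.\ {\bf 238}, 503 (1989).

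\bibitem{Ringstrom}
H.~Ringstr\"om, Invent.\ Math.\ {\bf 173}, 123 (2008).

\bibitem{Baccetti}
V.~Baccetti, P.~Mart\'{\i}n-Moruno and M.~Visser, arXiv:1206.3814.

\bibitem{MSS}
V.~M\"uller, H.-J.~Schmidt and A.~A.~Starobinsky, Class.\ Quant.\ Grav.\
{\bf 7}, 1163 (1990).

\bibitem{Book}
H.~Ringstr\"om, {\it The Cauchy Problem in General Relativity}
(European Mathematical Society, Z\"urich, 2009), Chap.~15.

\bibitem{DeFelice}
A.~De Felice, A.~E.~G\"umr\"uk\c{c}\"uo\u{g}lu, S.~Mukohyama, N.~Tanahashi and
T.~Tanaka, arXiv:1404.0008.

\end{thebibliography}

\end{document}
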